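# Completely syndetic sets and proximality modulo the FC-centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a discrete group can be partitioned into two completely syndetic sets if and only if its FC-centre has infinite index. For a finitely generated group this means that it is not virtually abelian. This answers the main question of Salomon, Svoray and Yadin. We also extend the theorem of Frisch, Tamuz and Vahidi Ferdowsi on proximal flows from ICC groups to all countably infinite groups: each has a free minimal flow that is proximal modulo the FC-centre. Finally, for countable $G$ we determine when the smallest ideals of the two natural products on $\beta G$ meet, which proves a conjecture of Paulsen for countable groups.

## 1. Introduction

Throughout, $G$ is a discrete group and
$$N=\mathrm{FC}(G)$$
is its *FC-centre*, the normal subgroup of elements with finite conjugacy class. A nontrivial group is *ICC* if $N=\{e\}$.

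A set $A\subseteq G$ is *$n$-syndetic* if there is a finite set $F\subseteq G$, called a *witness*, such that for all $x_1,\dots,x_n\in G$ some $f\in F$ satisfies $fx_1,\dots,fx_n\in A$. It is *syndetic* if it is $1$-syndetic, and *completely syndetic* (CS) if it is $n$-syndetic for every $n$.

A *flow* is an action of $G$ by homeomorphisms on a compact Hausdorff space. Two points $x,y$ are *proximal* if the orbit closure of $(x,y)$ meets the diagonal, and the flow is proximal if all pairs are. The group is *strongly amenable* if all its minimal proximal flows are trivial.

### Previous results

Glasner [Gl] proved that virtually nilpotent groups are strongly amenable. Frisch, Tamuz and Vahidi Ferdowsi [FTV] proved that a countable group is strongly amenable if and only if it has no ICC quotient. For finitely generated groups this means virtually nilpotent. Glasner, Tsankov, Weiss and Zucker [GTWZ] showed that every countable ICC group has a *free* minimal proximal flow.

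Kennedy, Raum and Salomon [KRS] introduced CS sets to describe proximal flows. They showed that $A$ is CS exactly when its closure in the Stone–Čech compactification $\beta G$ contains a right ideal. They also showed that a group that is not strongly amenable has disjoint CS sets.

Salomon, Svoray and Yadin [SSY] asked which groups can be partitioned into two CS sets, or equivalently, when $\beta G$ has more than one minimal closed right ideal. They proved that the number of these ideals is one or infinite, and that it is one for virtually abelian groups. They left the nilpotent case open, including the Heisenberg group.

### New results

Write $K(\beta G)$ for the smallest two-sided ideal of $\beta G$, and $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** *Let $G$ be any discrete group.*

1. *If $[G:N]<\infty$, then $\overline{K(\beta G)}$ is the only minimal closed right ideal of $\beta G$. In particular, any two CS sets intersect.*
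2. *If $[G:N]=\infty$, then every CS set $B$, and in particular $G$ itself, has the following properties.*
   - *$B$ can be partitioned into infinitely many CS sets.*
   - *For every finite $S\subseteq G\setminus N$ there is a CS set $A\subseteq B$ with $SA\cap A=\emptyset$.*
   - *$\overline B$ contains at least $2^{\mathfrak c}$ minimal closed right ideals. If $G$ is countable, it contains exactly $2^{\mathfrak c}$, and $2^{\mathfrak c}$ of them have stabilizer exactly $N$ under left translation.*

Part (1) is implicit in the proof of the virtually abelian case in [SSY]. Part (2) is new.

A finitely generated group has $[G:N]<\infty$ exactly when it is virtually abelian. Indeed, if the index is finite then $N$ is finitely generated, so its centre has finite index. Conversely, an abelian subgroup of finite index lies in $N$. Hence:

> *A finitely generated group can be partitioned into two CS sets if and only if it is not virtually abelian.*

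In particular, the Heisenberg group has such a partition, although it has no nontrivial minimal proximal flow. The next theorem gives the dynamical explanation. A flow is *topologically mixing* if, for all nonempty open $U,V$, we have $gU\cap V\ne\emptyset$ for all but finitely many $g$.

**Theorem B.** *Every countably infinite group $G$ has a free, minimal, topologically mixing action on a Cantor set $X$ with the following properties.*

1. *For all $x,y\in X$ there is $\nu\in N$ such that $y$ is proximal to $\nu x$. Every minimal subset of $X\times X$ lies in $\{(x,\nu x):x\in X,\ \nu\in C\}$ for some finite conjugacy class $C$.*
2. *The only homeomorphisms of $X$ commuting with $G$ are the elements of the centre of $G$.*
3. *If $[G:N]=\infty$, there is $x_*\in X$ such that $Y=\overline{Nx_*}$ satisfies $gY\cap Y=\emptyset$ for all $g\notin N$.*

For $N=\{e\}$, this recovers the free minimal proximal flows of [FTV, GTWZ]. Our proof does not use those results. For $G=\mathbb Z$, property (1) is that of the graphic flows of Auslander and Markley [AM]. Examples with stronger joining properties are known for $\mathbb Z$ and $\mathbb Z^d$ [Ki, BDP].

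Property (1) is optimal, because in any free flow the points of $Nx$ are pairwise non-proximal. Indeed, the orbit closure of $(x,\nu x)$ lies in the union of the graphs of the finitely many conjugates of $\nu$.

Our third theorem concerns the two natural extensions of the multiplication of $G$ to $\beta G$:
$$p\cdot q=\lim_{g\to p}\lim_{h\to q}gh,\qquad p\diamond q=\lim_{h\to q}\lim_{g\to p}gh .$$
Hindman and Strauss asked whether, for a semigroup, the two resulting smallest ideals can be disjoint. Burns [Bu] gave the first example. Paulsen [Pa, Conjecture 8] conjectured that they can meet only for amenable semigroups.

**Theorem C.** *Let $G$ be countable. The ideals $K(\beta G,\cdot)$ and $K(\beta G,\diamond)$ are equal if $[G:N]<\infty$, and disjoint otherwise.*

Groups with $[G:N]<\infty$ are amenable, so Paulsen's conjecture holds for countable groups.

### A correction to a criterion in [KRS]

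Theorem 7.1 of [KRS], as stated in the introduction of the arXiv version, says that $G$ fails to be strongly amenable if and only if it has a proper normal subgroup $H$ with the following property: for each finite $S\subseteq G\setminus H$, some CS set $A$ satisfies $SA\cap A=\emptyset$.

By Theorem A, the Heisenberg group has this property with $H$ its centre. So the "if" direction needs an extra hypothesis. The difficulty is that the relation $SA\cap A=\emptyset$ need not pass to $G/H$.

For countable $G$, the criterion is correct when $A$ is required to be a union of cosets of $H$. By Theorem A and Lemma 2.1 below, the property then says exactly that $G/H$ is ICC. We do not use this criterion.

### Methods

Theorems A and B both rest on Lemma 3.1. Its greedy part is related to the switching elements of [FTV]. Its probabilistic part follows Bernshteyn's use of the Lovász Local Lemma [Be]. Approximation by strongly irreducible subshifts comes from [FTV, GTWZ, Zu], and Lemma 5.2 is a variant of constructions used there.

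## 2. Preliminaries

A *window* is a finite symmetric subset of $G$ containing $e$. A set $P$ is *$S$-separated* if $p'p^{-1}\notin S$ for all distinct $p,p'\in P$. When $e\notin S$, this means $SP\cap P=\emptyset$. We use three immediate facts.

- An $EE^{-1}$-separated set meets each set $Ex$ at most once.
- If $L$ is a window, a maximal $L$-separated set is syndetic.
- If $e\notin E^{-1}SE$ and $P$ is $E^{-1}SE$-separated, then $EP$ is $S$-separated.

Unless stated otherwise, $\beta G$ carries the product $\cdot$. Thus $p\mapsto pq$ is continuous for every $q\in\beta G$, and $q\mapsto gq$ is continuous for every $g\in G$. Ideals are nonempty. The closure of a right ideal is a right ideal, and a nonempty closed set invariant under left translation by $G$ is a left ideal. By compactness, every closed right ideal contains a minimal closed right ideal. See [HS] and [Au] for background.

For $A\subseteq G$, put
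$$A^\sharp=\{p\in\beta G: pq\in\overline A\text{ for all }q\in\beta G\}.$$
This is a closed subset of $\overline A$, and it is a right ideal if it is nonempty. It contains every right ideal contained in $\overline A$.

Part (a) of the next lemma is from [KRS], and the argument for (b) is from [SSY].

**Lemma 2.1.**

(a) *$A$ is CS if and only if $A^\sharp\neq\emptyset$.*

(b) *$Np=pN$ for every $p\in\beta G$. Hence $\nu R=R$ for every right ideal $R$ and every $\nu\in N$.*

*Proof.* (a) Each set $\{p:pq\in\overline A\}$ is clopen. By compactness and the density of $G$, we have $A^\sharp\ne\emptyset$ if and only if, for every $n$, the clopen sets $(g^{-1}\overline A)^n$ with $g\in G$ cover $(\beta G)^n$. They do so if and only if finitely many of them cover $G^n$.

(b) For $\nu\in N$, the map $g\mapsto g^{-1}\nu g$ takes finitely many values. It therefore has a constant value $\nu'$ on a member of the ultrafilter $p$, and then $\nu p=p\nu'$. The other inclusion is symmetric. ∎

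We use two classical results.

- **Neumann's lemma** [Ne]. A group is not a finite union of cosets of subgroups of infinite index.
- **The Lovász Local Lemma** [EL]. Suppose finitely many events each have probability at most $p$, and each is mutually independent of all but at most $d\geq1$ of the others. If $4pd\le1$, then with positive probability none occurs.

## 3. The basic lemma

For finite $S\subseteq G$, let $N_S$ be the union of the finite conjugacy classes that meet $S$. This is a finite subset of $N$, and it is empty if $S\cap N=\emptyset$.

**Lemma 3.1.** *Let $G$ be infinite, let $S,L\subseteq G$ be finite, and let $k\ge0$. There are $L$-separated sets $H,Q\subseteq G$, with $H$ finite and $e\in H$, such that:*

(a) *$|\{h\in H:hg\in SH\}|\le2|S|$ for every $g\notin N_S$;*

(b) *$|Q\cap Hx|>k$ for every $x\in G$;*

(c) *if $[G:N]=\infty$ and $S\cap N=\emptyset$, then $H^{-1}SH\cap N=\emptyset$.*

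*Proof.* Enlarge $L$ to a window containing $S$. Put $N_0=N$ if $[G:N]=\infty$, and $N_0=\{e\}$ otherwise.

*Construction of $H$.* Start with $h_1=e$. Given $H_j=\{h_1,\dots,h_j\}$, put $\Delta_j=H_j^{-1}SH_j$. Choose $t=h_{j+1}$ such that

- $t\notin L^2N_0H_j$;
- $t^{-1}sh\notin\Delta_j$ and $h^{-1}st\notin\Delta_j$ for all $s\in S$ and $h\in H_j$;
- $t^{-1}st\notin\Delta_j$ for all $s\in S\setminus N$.

The excluded elements lie in finitely many cosets of $N_0$, of $\{e\}$, and of the centralizers of the elements of $S\setminus N$. All these subgroups have infinite index, so $t$ exists by Neumann's lemma. Let $H=H_m$, with $m$ to be chosen below. This set has $m$ elements and is $L^2N_0$-separated.

To prove (a), fix $g\notin N_S$ and $s\in S$, and consider the pairs $(a,b)$ with $g=h_a^{-1}sh_b$. If such a pair has $a=b$, then $s\notin N$, because $g\notin N_S$. Let $j$ be the least value of $\max(a,b)$ over these pairs. Then $g\in\Delta_j$, so the choice of the later elements rules out any pair with $\max(a,b)>j$. Every pair therefore has $a=j$ or $b=j$. Since $a$ and $b$ determine each other, there are at most two pairs.

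To prove (c), suppose that $h^{-1}sh'\in N$. If $h=h'$, then $s\in N$. If $h\ne h'$, then $hh'^{-1}\in sN\subseteq L^2N_0$. Both are impossible.

*Construction of $Q$.* Let $(\xi(y))_{y\in G}$ be independent fair bits, and put
$$Q=\{y:\xi(y)=1\text{ and }\xi(ly)=0\text{ for all }l\in L\setminus\{e\}\}.$$
This set is always $L$-separated.

For fixed $x$, the sets $Lhx$ with $h\in H$ are pairwise disjoint. So the $m$ events $hx\in Q$ are independent, each with probability $\rho=2^{-|L|}$. For $m>k$, the event $\mathcal B_x=\{|Q\cap Hx|\le k\}$ therefore has probability at most $m^k(1-\rho)^{m-k}$.

The event $\mathcal B_x$ depends only on the bits in $LHx$, and this set meets $LHx'$ for at most $|L|^2m^2$ values of $x'$. Choose $m$ so large that
$$4|L|^2m^{k+2}(1-\rho)^{m-k}\le1.$$
By the Local Lemma, any finitely many of the events $\mathcal B_x$ can be avoided. They are clopen in $\{0,1\}^G$, so by compactness they can all be avoided. This gives (b). ∎

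## 4. Proof of Theorem A

### The finite index case

Suppose that $[G:N]<\infty$. Let $R,R'$ be closed right ideals, and take $p\in R$. Then $p\in\overline{gN}$ for some $g\in G$. Take $q$ in the closed right ideal $g^{-1}R'$. By Lemma 2.1(b), $gNq\subseteq R'$, so $pq\in R'$. Also $pq\in R$.

Thus any two closed right ideals meet, and there is a unique minimal one, $R_0$. By uniqueness, $gR_0=R_0$ for all $g\in G$, so $R_0$ is a two-sided ideal. Hence it contains the closed right ideal $\overline{K(\beta G)}$, and equals it by minimality. By Lemma 2.1(a), the closure of every CS set contains $R_0$. This proves part (1).

### The infinite index case

For the rest of this section, assume $[G:N]=\infty$. We first construct separated $n$-syndetic sets. The additional bound on $|P\cap Wx|$ is what allows the induction to close.

**Lemma 4.1.** *Let $n\ge0$, and let $S\subseteq G\setminus N$ and $W\subseteq G$ be finite. There is an $S$-separated $n$-syndetic set $P$ with $|P\cap Wx|\le n$ for all $x\in G$.*

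*Proof.* For $n=0$ take $P=\emptyset$, since $0$-syndeticity is vacuous. Assume the lemma for $n$, and let $S,W$ be given. We may assume that $S$ is symmetric.

Apply Lemma 3.1 with $L=S\cup WW^{-1}$ and $k=2n|S|$ to obtain $H$ and $Q$. Put
$$S'=H^{-1}SH\subseteq G\setminus N,\qquad W'=H^{-1}W\cup S'.$$
Let $P'$, with witness $F'$, be given by the induction hypothesis for $S'$ and $W'$. Define
$$P=HP'\cup(Q\setminus SHP').$$

*Separation.* Both $HP'$ and $Q$ are $S$-separated. Since $S$ is symmetric and we removed $SHP'$ from $Q$, the set $P$ is $S$-separated.

*The bound.* The set $Q$ meets $Wx$ at most once. If $hp\in Wx$ with $h\in H$ and $p\in P'$, then $p\in W'x$, which leaves at most $n$ choices of $p$. For each of them, at most one $h\in H$ lies in $Wxp^{-1}$. Hence $|P\cap Wx|\le n+1$.

*Syndeticity.* Given $x_1,\dots,x_{n+1}$, choose $f\in F'$ with $fx_1,\dots,fx_n\in P'$, and put $y=fx_{n+1}$. For every $h\in H$, the points $hfx_1,\dots,hfx_n$ lie in $P$.

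If $hy\in SHp$ with $h\in H$ and $p\in P'$, then $p\in S'y$, which leaves at most $n$ choices of $p$. For each of them, Lemma 3.1(a) with $g=yp^{-1}$ leaves at most $2|S|$ choices of $h$. Thus
$$|Hy\cap SHP'|\le2n|S|<|Hy\cap Q|.$$
So $hy\in Q\setminus SHP'$ for some $h\in H$. Therefore $P$ is $(n+1)$-syndetic with witness $HF'$. ∎

Next we place such a set inside a given CS set, and make it stable under the deletion of a sufficiently separated set.

**Lemma 4.2.** *Let $B$ be CS, let $S\subseteq G\setminus N$ be finite and symmetric, and let $n\geq1$. There are an $S$-separated set $P\subseteq B$ and finite sets $F\subseteq G$ and $S'\subseteq G\setminus N$ with the following property: for every $S'$-separated set $Y$, the set $P\setminus(Y\cup SY)$ is $n$-syndetic with witness $F$.*

*Proof.* *Step 1: for every $r$, the set $B$ contains an $S$-separated $r$-syndetic set.*

Let $k=|S|+1$. The graph on $G/N$ joining $gN$ to $sgN$, for $s\in S$, has no loops and has degree at most $|S|$. So there is a map $\chi:G\to\{1,\dots,k\}$, constant on cosets of $N$, with $\chi(sg)\ne\chi(g)$ for all $s\in S$ and $g\in G$.

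Let $E$ witness that $B$ is $rk$-syndetic. Since $G/N$ is infinite, we can choose $t_1,\dots,t_k$ with $t_j\notin E^{-1}SEt_iN$ whenever $i\ne j$. Put
$$E_0=\{ft_{\chi(f)}:f\in E\}.$$
Given $x_1,\dots,x_r$, some $f\in E$ moves all the points $t_jx_i$ into $B$. Hence $E_0$ witnesses that $B$ is $r$-syndetic.

We claim that $S_0=E_0^{-1}SE_0$ misses $N$. Otherwise $f't_{\chi(f')}N=sft_{\chi(f)}N$ for some $f,f'\in E$ and $s\in S$. The choice of the $t_j$ forces $\chi(f')=\chi(f)$. Then $f'N=sfN$, which contradicts the choice of $\chi$.

By Lemma 4.1 there is an $S_0$-separated $r$-syndetic set $P_0$. The set $B\cap E_0P_0$ is $S$-separated. It is also $r$-syndetic: first move a tuple into $P_0$ using a witness for $P_0$, and then move it into $B$ using $E_0$.

*Step 2.* Put $S_1=S\cup\{e\}$. Choose a set $T$ of $n|S_1|+1$ elements in distinct cosets of $N$. By Step 1 there is an $S$-separated $n|T|$-syndetic set $P\subseteq B$, with witness $E_1$, say. Put $F=E_1T$ and
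$$S'=\{s^{-1}ftt'^{-1}f^{-1}s:\ s\in S_1,\ f\in E_1,\ t,t'\in T,\ t\ne t'\}.$$
This set misses $N$, because $N$ is normal.

Let $Y$ be $S'$-separated, and let $x_1,\dots,x_n\in G$. Choose $f\in E_1$ with $ftx_i\in P$ for all $t\in T$ and all $i$. For each $i$ and each $s\in S_1$, at most one $t\in T$ satisfies $s^{-1}ftx_i\in Y$. So for some $t\in T$, none of the points $ftx_i$ lies in $S_1Y$. ∎

**Proposition 4.3.** *Let $B$ be CS, and let $S_1,S_2,\dots$ be finite subsets of $G\setminus N$. There are pairwise disjoint sets $C_1,C_2,\ldots\subseteq B$ such that, for every $n$, the set $C_n$ is $n$-syndetic and $\bigcup_{m\ge n}C_m$ is $S_n$-separated.*

*Proof.* Enlarge the sets $S_n$ recursively within $G\setminus N$, so that each is symmetric and $S_{n+1}\supseteq S_n\cup S_n'$. Here $P_n,F_n,S'_n$ are given by Lemma 4.2 for $B,S_n,n$.

Fix $M$. Put $Y_{M+1}=\emptyset$ and $C^M_n=\emptyset$ for $n>M$. For $n=M,M-1,\dots,1$, define
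$$C_n^M=P_n\setminus(Y_{n+1}\cup S_nY_{n+1}),\qquad Y_n=C^M_n\cup Y_{n+1}.$$
The sets $C_n^M$ are pairwise disjoint subsets of $B$. By downward induction, $Y_n=\bigcup_{m\ge n}C_m^M$ is $S_n$-separated. In particular, $Y_{n+1}$ is $S_n'$-separated. So for $n\le M$, the set $C^M_n$ is $n$-syndetic with the witness $F_n$, which does not depend on $M$.

Let $(C_n)_n$ be a cluster point of $(C_n^M)_n$, as $M\to\infty$, in the compact space $(\{0,1\}^G)^{\mathbb N}$. Disjointness, containment in $B$, separation, and $n$-syndeticity with a fixed witness are closed conditions. They therefore hold for $(C_n)_n$. ∎

*Proof of Theorem A(2).* Apply Proposition 4.3 with $S_1=S$. If $G$ is countable, also arrange that $\bigcup_nS_n=G\setminus N$.

For every infinite $J\subseteq\mathbb N$, the set $C_J=\bigcup_{n\in J}C_n$ is CS. A partition of $\mathbb N$ into infinitely many infinite sets thus gives infinitely many disjoint CS subsets of $B$. Adding the rest of $B$ to one of them gives a partition of $B$. The set $A=C_{\mathbb N}$ satisfies $SA\cap A=\emptyset$.

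For a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, put
$$R_{\mathcal U}=\bigcap_{J\in\mathcal U}C_J^\sharp\subseteq\overline B.$$
By Lemma 2.1(a) and compactness, this is a closed right ideal. Distinct ultrafilters contain disjoint sets, so they give disjoint ideals. Choosing a minimal closed right ideal $R$ inside each $R_{\mathcal U}$ gives $2^{\mathfrak c}$ such ideals. For countable $G$ there are no more than this, since they are pairwise disjoint and $|\beta G|=2^{\mathfrak c}$.

Finally, let $G$ be countable and $g\notin N$. Choose $n$ with $g\in S_n$. Each chosen ideal $R$ lies in the closure of the $S_n$-separated set $\bigcup_{m\ge n}C_m$, so $gR\cap R=\emptyset$. By Lemma 2.1(b), the stabilizer of $R$ is exactly $N$. ∎

**Remark 4.4.** Let $T$ consist of $k$ elements in distinct cosets of $N$, and take $S=T^{-1}T\setminus\{e\}$. We obtain a CS set with $k$ pairwise disjoint left translates. If $G$ is amenable, its upper density is at most $1/k$ along *every* left Følner sequence. For left Følner sequences, this settles the question in the final remark of [SSY].

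## 5. Proof of Theorem B

Let $G$ be countably infinite. We build a configuration $x_*$ in stages. At each stage we confine it to a strongly irreducible subshift and fix its values on a small set.

### Conditions

For an alphabet $\mathsf A$, let $G$ act on $\mathsf A^G$ by $(gy)(h)=y(hg)$. A *subshift* is a nonempty closed invariant subset of $\mathsf A^G$, with $\mathsf A$ finite. Call $g$ a *$W$-position* of $y$ if $gy\in W$. If membership in $W$ depends only on the coordinates in $E$, then being a $W$-position depends only on $y|_{Eg}$.

For a window $D$, two sets $A_1,A_2\subseteq G$ are *$D$-apart* if $DA_1\cap A_2=\emptyset$. Note that $Ez$ and $Ez'$ are $D$-apart whenever $z'\notin E^{-1}DEz$.

A subshift $X$ is *$D$-irreducible* if, whenever $A_1,A_2$ are $D$-apart and $y_1,y_2\in X$, some point of $X$ agrees with $y_i$ on $A_i$ for $i=1,2$. By induction and compactness, the same then holds for any family of pairwise $D$-apart sets. A subshift is *strongly irreducible* if it is $D$-irreducible for some window $D$.

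Call $T\subseteq G$ *small* if $G\setminus ET$ is syndetic for every finite $E$. Finite sets are small, and $G$ is not. If $[G:N]=\infty$, then $N$ is small. Subsets and left translates of small sets are small. So are finite unions: if $F_1$ is a witness for $G\setminus ET_1$ and $F_2$ is one for $G\setminus F_1^{-1}ET_2$, then $F_1F_2$ is a witness for $G\setminus E(T_1\cup T_2)$.

A *condition* is a triple $(X,x,T)$, where $X$ is a strongly irreducible subshift, $x\in X$, and $T$ is small. A condition $(X',x',T')$ *refines* it if
$$X'\subseteq X,\qquad T'\supseteq T,\qquad x'|_T=x|_T.$$

In the next three lemmas, $(X,x,T)$ is a condition and $X$ is $D$-irreducible.

**Lemma 5.1.** *Let $U\subseteq X$ be a nonempty clopen set depending only on the coordinates in a finite set $K\ni e$. There are a window $S$ and a refinement $(X,x',T')$ with the following property. For every $l\notin S$ there is $g$ such that $g$ and $lg$ are $U$-positions of $x'$ and $Kg\cup Klg\subseteq T'$.*

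*Proof.* Put $S=K^{-1}DK$, and enumerate $G\setminus S$ as $l_1,l_2,\dots$. Choose windows $S\subseteq E_1\subseteq E_2\subseteq\cdots$ that exhaust $G$. Recursively choose $g_j$ so that neither $g_j$ nor $l_jg_j$ lies in
$$ST\cup E_j\{g_i,\,l_ig_i:i<j\}.$$
This is possible because only a small set of values of $g_j$ is excluded.

Let $I=\{g_j,l_jg_j:j\ge1\}$. The set $T$ and the sets $Kz$, for $z\in I$, are pairwise $D$-apart. So some $x'\in X$ agrees with $x$ on $T$ and has every $z\in I$ as a $U$-position. Put $T'=T\cup KI$.

It remains to show that $I$ is small. By construction, $I\cap aI$ is finite for every $a\ne e$. Given a finite set $E$, take a finite set $F$ with $|F|>|E|$. If $Fg\subseteq EI$, then $b^{-1}fg$ and $b^{-1}f'g$ both lie in $I$ for some $b\in E$ and distinct $f,f'\in F$. This happens for only finitely many $g$. So $Fg$ meets $G\setminus EI$ for all but finitely many $g$, and a finite enlargement of $F$ handles the exceptions. ∎

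**Lemma 5.2.** *Let $W\subseteq X$ be nonempty and clopen. There is a finite set $F\ni e$ such that*
$$X'=\{y\in X:\text{for every }g\in G,\ Fg\text{ contains a }W\text{-position of }y\}$$
*is the subshift of a refinement $(X',x',T)$. Moreover, $X'$ contains every subshift contained in $W$.*

*Proof.* Let $W$ depend only on the coordinates in a finite set $E\ni e$, and put $L=E^{-1}DE$.

*Claim.* Let $A\subseteq G$, let $y\in X$, and let $Z_0$ be a set of $W$-positions of $y$. There is $y'\in X$ agreeing with $y$ on $A\cup EZ_0$, such that $Lg$ contains a $W$-position of $y'$ for every $g\notin LA$.

To see this, take a maximal $L$-separated subset $Z$ of $G\setminus L(A\cup Z_0)$. The set $A\cup EZ_0$ and the sets $Ez$, for $z\in Z$, are pairwise $D$-apart. So we can keep $y$ on $A\cup EZ_0$ and make every $z\in Z$ a $W$-position. If $g\notin LA$, then $Lg$ meets $Z_0\cup Z$ by maximality. This proves the claim.

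Let $F_0\ni e$ be a witness for the syndetic set $G\setminus LT$, and put $F=LF_0$. The claim with $A=T$, $y=x$ and $Z_0=\emptyset$ gives a point $x'\in X'$ agreeing with $x$ on $T$. The set $X'$ is closed and invariant. It contains every subshift contained in $W$, because $e\in F$.

Put $C=EFL$. We show that $X'$ is $C^{-1}DC$-irreducible. Let $A_1,A_2$ be $C^{-1}DC$-apart, and let $y_1,y_2\in X'$. Choose $y\in X$ agreeing with $y_i$ on $CA_i$ for $i=1,2$. Let $Z_i$ be the set of $W$-positions of $y_i$ in $FLA_i$. These are also $W$-positions of $y$.

Apply the claim with $A=A_1\cup A_2$ and $Z_0=Z_1\cup Z_2$ to obtain $y'$. If $g\in LA_i$, then $Fg$ meets $Z_i$. For every other $g$, the set $Lg\subseteq Fg$ contains a $W$-position of $y'$. So $y'\in X'$, and it agrees with $y_i$ on $A_i$. ∎

The next lemma is the main step. The finite set $N_S$ in its conclusion does not depend on $V$.

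**Lemma 5.3.** *Let $U,V\subseteq X$ be clopen neighbourhoods of $x$. Let $S$ be a window such that $U\cap l^{-1}U\ne\emptyset$ for all $l\notin S$. There is a refinement $(X',x',T)$ such that every orbit in $X'\times X'$ meets*
$$O=(U\times U)\cup\bigcup_{\nu\in N_S}(V\times\nu V).$$

*Proof.* Let $U$ and $V$ depend only on the coordinates in a finite set $E\ni e$, and put $L=E^{-1}DE\cup S$. Apply Lemma 3.1 to $S$, $L^2$ and $k=2|S|+1$ to obtain $L^2$-separated sets $H\ni e$ and $Q$.

Put $M=(L\cup SH)^{-1}H$. Let $Z$ be a maximal separated set for a window containing $MM^{-1}\cup H^{-1}L^2H$. Then $Z$ is syndetic, it meets each set $Mv$ at most once, and $HZ$ is $L^2$-separated. Put
$$Q'=Q\setminus(LZ\cup SHZ).$$
This set is disjoint from $HZ$, since $e\in S$.

*Step 1: there is $x_0\in X$ for which all points of $HZ\cup Q'$ are $U$-positions and all points of $Z$ are $V$-positions.*

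Call distinct points $w,w'\in HZ\cup Q'$ adjacent if $w'\in Lw$. Both $HZ$ and $Q'$ are $L^2$-separated, so every point has at most one neighbour. Each adjacent pair has the form $\{w,lw\}$ with $w\in HZ$, $lw\in Q'$ and $l\in L$. By the definition of $Q'$, we have $l\notin S$ and $w\notin Z$.

For each adjacent pair, choose $y\in U\cap l^{-1}U$ and prescribe the values of $w^{-1}y$ on $Ew\cup Elw$. For each point $w$ without a neighbour, which includes every point of $Z$, prescribe the values of $w^{-1}x$ on $Ew$. These domains are pairwise $D$-apart, so some $x_0\in X$ has all the prescribed values.

*Step 2.* Let $F_0$ be a witness for $Z$, and put $F_1=HF_0$. We show that for all $g_1,g_2\in G$, some element of $F_1$ moves $(g_1x_0,g_2x_0)$ into $O$.

Choose $f\in F_0$ with $fg_1\in Z$, and put $v=fg_2$. If $v\in\nu Z$ for some $\nu\in N_S$, then $f$ moves the pair into $V\times\nu V$.

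Suppose instead that $v\notin N_SZ$. If $hv\in(L\cup SH)z$ with $h\in H$ and $z\in Z$, then $z\in Mv$, so at most one $z$ occurs. For this $z$, at most one $h$ satisfies $hv\in Lz$, because $H$ is $L^2$-separated. At most $2|S|$ elements $h$ satisfy $hv\in SHz$, by Lemma 3.1(a) applied to $vz^{-1}\notin N_S$. Since $|Hv\cap Q|>2|S|+1$, some $h\in H$ has $hv\in Q'$. Also $hfg_1\in HZ$. So $hf$ moves the pair into $U\times U$.

*Step 3.* Let $X_0=\overline{Gx_0}$. The set $F_1^{-1}O$ is clopen in $X\times X$, and by Step 2 it contains $X_0\times X_0$. By compactness, there is a clopen set $W$ with
$$X_0\subseteq W\subseteq X,\qquad W\times W\subseteq F_1^{-1}O.$$

Apply Lemma 5.2 to $W$. This gives a finite set $F$ and a refinement whose subshift $X_1$ contains $X_0$. The set
$$W_1=X_1\cap\bigcap_{f\in F}f^{-1}W$$
is clopen in $X_1$. It is nonempty because it contains $X_0$. Apply Lemma 5.2 again, to $W_1$, to obtain $(X',x',T)$.

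Let $y_1,y_2\in X'$. Choose $g$ with $gy_1\in W_1$. Since $y_2\in X_1$, there is $f\in F$ with $fgy_2\in W$. Then $fg(y_1,y_2)\in W\times W$, so the orbit of $(y_1,y_2)$ meets $O$. ∎

### The construction

For $a\ne e$, let
$$\mathrm{Col}(a)=\{\chi\in\{0,1,2\}^G:\chi(ah)\ne\chi(h)\text{ for all }h\in G\}.$$
Every partial proper $3$-colouring of a graph of degree at most $2$ extends to the whole graph. So $\mathrm{Col}(a)$ is an $\{e,a,a^{-1}\}$-irreducible subshift. If $a\notin N$, colouring $G/N$ in the same way shows that $\mathrm{Col}(a)$ has a point constant on cosets of $N$.

Enumerate $G\setminus\{e\}$ as $a_1,a_2,\dots$, and choose windows $K_1\subseteq K_2\subseteq\cdots$ that exhaust $G$. Start with the one-point subshift and $T=\emptyset$. At stage $j\ge1$ the alphabet becomes $\{0,1,2\}^j$, and we call its coordinates *layers*. We modify the current condition $(X,x,T)$ as follows.

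1. Replace $X$ by $X\times\mathrm{Col}(a_j)$, replace $x$ by $(x,\chi_j)$ for some $\chi_j\in\mathrm{Col}(a_j)$, and add $K_j$ to $T$. If $[G:N]=\infty$ and $a_j\notin N$, take $\chi_j$ constant on cosets of $N$, and also add $N\cup a_jN$ to $T$.
2. Let $U_j$ be the set of configurations whose first $j$ layers agree with the current $x$ on $K_j$. We also write $U_j$ for the corresponding cylinder in any later subshift. Since $K_j\subseteq T$, every later $x$ lies in $U_j$.
3. Apply Lemma 5.1 to $U_j$ and $K_j$, obtaining a window $S_j$. Values on $T$ never change. So in every later subshift, $U_j\cap l^{-1}U_j\ne\emptyset$ for all $l\notin S_j$.
4. Apply Lemma 5.2 with $W=U_j$.
5. For $i=1,\dots,j$ in turn, apply Lemma 5.3 with $U=U_i$, $S=S_i$ and $V=U_j$.

Every entry of every layer of $x$ is eventually fixed, so we obtain a limit $x_*\in(\{0,1,2\}^{\mathbb N})^G$. It agrees with each intermediate $x$ on the corresponding set $T$, in the layers then present. Let $X_*=\overline{Gx_*}$. The projection of $X_*$ to the first $j$ layers lies in the subshift obtained at the end of stage $j$. The cylinders $U_j$ form a decreasing neighbourhood basis at $x_*$.

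### Verification

*Freeness and minimality.* For every $y\in X_*$, the values $y(a_j)$ and $y(e)$ differ in layer $j$. So the action is free. By item 4, every orbit meets every $U_j$. Hence every orbit closure contains $x_*$, and the action is minimal. An infinite minimal flow has no isolated points, so $X_*$ is a Cantor set.

*Mixing.* By item 3, $U_j\cap l^{-1}U_j\ne\emptyset$ in $X_*$ for all $l\notin S_j$. Any two nonempty open sets contain translates $g_1U_j$ and $g_2U_j$, respectively, for a common $j$. Topological mixing follows.

*Property (1).* Let $\Sigma\subseteq X_*\times X_*$ be a minimal set. If $\Sigma$ meets every $U_i\times U_i$, then it contains $(x_*,x_*)$. Otherwise, fix $i$ with $\Sigma\cap(U_i\times U_i)=\emptyset$. By item 5, for every $j\ge i$ the set $\Sigma$ meets $U_j\times\nu U_j$ for some $\nu$ in the finite set $N_{S_i}$. One value of $\nu$ occurs for infinitely many $j$.

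In either case, $\Sigma$ contains $(x_*,\nu x_*)$ for some $\nu\in N$. If $C$ is the conjugacy class of $\nu$, then $\{(x,\nu'x):x\in X_*,\ \nu'\in C\}$ is closed and invariant. So it contains $\Sigma$.

Now let $x,y\in X_*$. We use the standard extension of the action to $\beta G$ (see [Au]). By minimality, there is an idempotent $u\in K(\beta G)$ with $ux=x$. The pair $(x,uy)=u(x,y)$ lies in a minimal set, so $uy\in Nx$. Since $u(uy)=uy$, the points $y$ and $uy$ are proximal.

*Property (2).* Let $\varphi$ be a homeomorphism commuting with $G$. Its graph is a minimal set. By (1) and freeness, $\varphi(x)=\nu(x)x$ for a unique function $\nu$ with values in a finite conjugacy class. Its finitely many level sets are closed, and hence open. Also $\nu(gx)=g\nu(x)g^{-1}$.

Let $\nu_0$ be a value of this function. Mixing, applied to its level set, shows that all but finitely many $g$ commute with $\nu_0$. Since $G$ is infinite, $\nu_0$ is central. Its conjugacy class is then $\{\nu_0\}$, so $\varphi=\nu_0$.

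*Property (3).* Suppose that $[G:N]=\infty$ and $a_j\notin N$. Layer $j$ of $x_*$ agrees with $\chi_j$ on $N\cup a_jN$. So at the coordinate $e$, in layer $j$, every point of $Y=\overline{Nx_*}$ has the value $\chi_j(e)$. Every point of $a_jY$ has the different value $\chi_j(a_j)$ there. Hence $a_jY\cap Y=\emptyset$. ∎

**Remark 5.4.** For countable $G$ with $[G:N]=\infty$, this gives a second construction of separated CS sets, independent of Section 4. Take an idempotent $u\in K(\beta G)$ fixing $x_*$, so that $uX_*\subseteq Y$. Given a finite set $S\subseteq G\setminus N$, choose a clopen set $U\supseteq Y$ with $SU\cap U=\emptyset$. Then $A=\{g:gx_*\in U\}$ satisfies $SA\cap A=\emptyset$ and $u\in A^\sharp$.

## 6. Proof of Theorem C

The left and right translation actions of $G$ on $\beta G$ commute, and the extension of $g\mapsto g^{-1}$ interchanges them. The ideal $K(\beta G,\cdot)$ is the union of the minimal sets of the left action. The ideal $K(\beta G,\diamond)$ is the union of the minimal sets of the right action.

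We use two standard facts.

- **Inheritance** [GH, Au]. In a flow, a point lies in a minimal set for $G$ if and only if it lies in a minimal set for a given normal subgroup of finite index.
- **Separation** [HS, Theorem 3.40]. If $\mathcal A,\mathcal B\subseteq\beta G$ are countable and $\mathcal A\cap\overline{\mathcal B}=\overline{\mathcal A}\cap\mathcal B=\emptyset$, then $\overline{\mathcal A}\cap\overline{\mathcal B}=\emptyset$.

Suppose first that $[G:N]<\infty$. By Lemma 2.1(b), the left and right actions of $N$ have the same orbits, and hence the same minimal sets. By inheritance, the two smallest ideals are equal.

Now let $[G:N]=\infty$, and suppose that $p$ lies in both ideals. Then $L=\overline{Gp}$ is minimal for the left action, and $Z=\overline{pG}$ is minimal for the right action. Consider the subgroups
$$\Lambda=\{g:gZ=Z\},\qquad\Lambda'=\{g:Lg=L\}.$$

We claim that both have infinite index. If $\Lambda$ had finite index, then $GZ$ would be a finite union of minimal sets for the right action. It would be closed and invariant under left translation, and hence a left ideal. Every closed right ideal meets every left ideal, so each closed right ideal would contain one of these finitely many minimal sets. But Theorem A gives infinitely many pairwise disjoint closed right ideals. This proves the claim for $\Lambda$, and inversion gives it for $\Lambda'$.

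Put
$$\mathcal A=\{gp:g\notin\Lambda\},\qquad\mathcal B=\{pg:g\notin\Lambda'\}.$$
Distinct minimal sets of an action are disjoint, so $\mathcal A\subseteq L\setminus Z$ and $\mathcal B\subseteq Z\setminus L$. Both sets are countable. By the separation fact, their closures are disjoint.

On the other hand, since $L$ is minimal, the set $\{g:gp\in U\}$ is syndetic for every neighbourhood $U$ of $p$. A syndetic set cannot lie in a subgroup of infinite index. Hence $p\in\overline{\mathcal A}$, and by symmetry $p\in\overline{\mathcal B}$. This is a contradiction. ∎

## References

[Au] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

[AM] J. Auslander and N. Markley, Graphic flows and multiple disjointness, *Trans. Amer. Math. Soc.* 292 (1985).

[Be] A. Bernshteyn, A short proof of Bernoulli disjointness via the local lemma, *Proc. Amer. Math. Soc.* 148 (2020).

[BDP] N. Bitar, S. Donoso and S. Petite, Non-determinism in group actions and topological minimal self-joinings, arXiv:2609.26479.

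[Bu] S. Burns, The existence of disjoint smallest ideals in the two natural products on $\beta S$, *Semigroup Forum* 63 (2001).

[EL] P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975.

[FTV] J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, Strong amenability and the infinite conjugacy class property, *Invent. Math.* 218 (2019).

[Gl] S. Glasner, *Proximal Flows*, Lecture Notes in Mathematics 517, Springer, 1976.

[GTWZ] E. Glasner, T. Tsankov, B. Weiss and A. Zucker, Bernoulli disjointness, *Duke Math. J.* 170 (2021).

[GH] W. Gottschalk and G. Hedlund, *Topological Dynamics*, American Mathematical Society, 1955.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.

[KRS] M. Kennedy, S. Raum and G. Salomon, Amenability, proximality and higher-order syndeticity, *Forum Math. Sigma* 10 (2022); arXiv:2012.07276.

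[Ki] J. King, A map with topological minimal self-joinings in the sense of del Junco, *Ergodic Theory Dynam. Systems* 10 (1990).

[Ne] B. H. Neumann, Groups covered by permutable subsets, *J. London Math. Soc.* 29 (1954).

[Pa] V. Paulsen, Syndetic sets and amenability, arXiv:1002.3157.

[SSY] G. Salomon, Y. Svoray and A. Yadin, Completely syndetic sets in discrete groups, arXiv:2506.18784.

[Zu] A. Zucker, Minimal flows with arbitrary centralizer, arXiv:1909.08394.
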